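\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Real Representations and Montesinos Knots]{Real Representations, Chebyshev Polynomials\\and Montesinos Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reid asked whether the group of every non-trivial knot has an irreducible representation into $SL(2,\R)$. We prove that the answer is yes for all Montesinos knots, including all two-bridge knots. In fact, every sufficiently large real number is the trace of a meridian in such a representation. No hypothesis on the signature or the Alexander polynomial is needed.
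\end{abstract}

\maketitle

\section{Introduction}

A representation of a group into $SL(2,\C)$ is called \textit{irreducible} if its image preserves no line in $\C^2$. Let $K$ be a non-trivial knot in the 3-sphere, with complement $X_K$. Kronheimer and Mrowka proved that $\pi_1(X_K)$ always has an irreducible representation into $SU(2)$ \cite{KM04}.Much less is known about the other real form of $SL(2,\C)$. Reid asked whether $\pi_1(X_K)$ always has an irreducible representation into $SL(2,\R)$; see \cite[Section 1]{DR25} and \cite[Remark 2.5]{Li25}. These representations are a main source of left-orderings on the groups of Dehn fillings and cyclic branched covers \cite{CD18, Tu21}, and so they have been much studied in connection with the L-space conjecture \cite{BGW13}.

The general existence results start from an abelian invariant of the knot. Gordon showed that a two-bridge knot with non-zero signature has a real parabolic representation \cite{Go17}. Dunfield--Rasmussen and Liu proved the following theorems. Recall that a knot is \textit{small} if its complement contains no closed essential surface.

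\begin{theorem}[Section 1 of \cite{DR25}]\label{DRthm}
If $K$ is small and its Levine--Tristram signature function is non-constant, then $\pi_1(X_K)$ has an irreducible $SL(2,\R)$ representation.
\end{theorem}

\begin{theorem}[Theorem 1.1 in \cite{Li25}]\label{Liuthm}
If the Alexander polynomial of $K$ has a root of odd order on the unit circle, then $\pi_1(X_K)$ has an irreducible $SL(2,\R)$ representation.
\end{theorem}

A simple positive real root of the Alexander polynomial also suffices; see \cite{Ga18}. Beyond these criteria there are computations for particular families, such as double twist knots \cite{KTT20}, and Wang's constructions of real ideal points for certain genus one knots and certain knots with Conway spheres \cite{Wa25, Wa26}.

In this paper we answer Reid's question for Montesinos knots. We count two-bridge knots as Montesinos knots.

\begin{theorem}\label{main}
Let $K$ be a non-trivial Montesinos knot. For every sufficiently large real number $x$, there is an irreducible representation $\pi_1(X_K)\to SL(2,\R)$ in which the meridians have trace $x$.
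\end{theorem}

\begin{remark}
The abelian criteria above say nothing when the Alexander polynomial has no roots on the unit circle or the positive real axis. This happens already for the two-bridge knot $6_3$, and it happens for the infinitely many pretzel knots with Alexander polynomial $1$. To our knowledge, a positive answer to Reid's question was not previously known even for the class of all two-bridge knots.
\end{remark}

One step of the proof applies to knots which need not be built from rational tangles, and we record what it gives.

\begin{theorem}\label{general}
Let $K$ be a knot which is the closure of a horizontal sum of two-string tangles. Suppose that at least four summands are rational tangles with denominator at least $3$. Then the conclusion of Theorem \ref{main} holds for $K$, whatever the other summands are.
\end{theorem}

\subsection{Real roots and Chebyshev polynomials}

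Our starting point is an argument of Turner \cite{Tu21}, who used it to order the groups of cyclic branched covers of double twist knots. She writes a Riley polynomial \cite{Ri84} in terms of Chebyshev polynomials in the trace of a twisting word, and moves that trace to a root of one of them. The sign of the Riley polynomial can then be read off, and the intermediate value theorem gives a real root of the type belonging to $SL(2,\R)$.

We let the trace of the meridian be large. In this regime the argument can be iterated: passing through a Chebyshev root at one twist region makes the trace at the next twist region cover a long interval. This carries a real family of representations through an arbitrary rational tangle. Several tangles are then joined by the intermediate value theorem in several variables, or by closing up a polygon in Minkowski space.

The framework comes from earlier work. Markoff maps are due to Bowditch \cite{Bo98} and, in the generality used here, to Tan, Wong and Zhang \cite{TWZ08}; for their relation to two-bridge knots see \cite{ASWY07}. Our paths in the Farey graph are of the kind used to classify essential surfaces in \cite{HT85, HO89}, and Ohtsuki related them to the complex ideal points of two-bridge knots \cite{Oh94}. The polygon representations are real versions of representations studied by Paoluzzi and Porti \cite{PP13}. Our task is to show that some solution is always real.

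\subsection{The Set of Meridional Traces}

Theorem \ref{main} is a statement about the set
\[\T(K)=\{x\geq 0: x \mbox{ is the trace of a meridian in an irreducible } SL(2,\R) \mbox{ representation}\}.\]
Reid's question asks whether $\T(K)$ is non-empty, and we prove that it contains a ray $[x_0,\infty)$. Large traces are the right place to look. Theorems \ref{DRthm} and \ref{Liuthm} produce points of $\T(K)$ in $[0,2)$, but for the figure-eight knot there are no such points \cite{DR25}.

The irreducible real representations form a semialgebraic set. A semialgebraic surjection onto a ray has a semialgebraic section, which is continuous on a smaller ray \cite{BCR98}. This gives the following.

\begin{corollary}
Let $K$ be as in Theorem \ref{main} or Theorem \ref{general}. There is a continuous path of irreducible representations $\pi_1(X_K)\to SL(2,\R)$ along which the trace of the meridian tends to infinity.
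\end{corollary}

We do not decide Reid's question for arbitrary knots. Our results suggest the next cases to consider.

\begin{question}
Does $\T(K)$ contain a ray for every non-trivial arborescent knot? For every non-trivial alternating knot?
\end{question}

\subsection{Outline}
In Section \ref{reps} we reduce the construction of representations to equations in Markoff maps. Section \ref{cheb} contains the facts we need about Chebyshev polynomials and the Farey graph. In Section \ref{tangles} we solve the equation for one rational tangle, which settles the case of two-bridge knots. Theorem \ref{main} is proved in Section \ref{roots}, and Theorem \ref{general} in Section \ref{more}.

\subsection{Conventions}\label{conventions}

We write $T(r)$ for the rational tangle of slope $r$, and $M(r_1,\ldots,r_n)$ for the closure of the horizontal sum $T(r_1)+\cdots+T(r_n)$, where $r_i\in\Q\setminus\Z$. The closure joins the two upper ends and joins the two lower ends. We use the following standard facts; see \cite[Chapter 12]{BZ03}.
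\begin{enumerate}
\item The link is unchanged if the $r_i$ are permuted cyclically, reversed, or changed by integers with sum zero.
\item Its mirror image is $M(-r_1,\ldots,-r_n)$.
\item If it is a knot, then at most one $r_i$ has even denominator.
\item If it is a non-trivial knot and $n\leq 2$, then it is a two-bridge knot.
\end{enumerate}
A knot and its mirror image have the same set $\T(K)$, so the sign convention for slopes is immaterial.

Throughout, $x>2$ is the trace of a meridian and
\[\mu=4-x^2<0.\]
Asymptotic notation refers to $x\to\infty$ with all combinatorial data fixed. A \textit{line} $L$ will mean $\R$ or $i\R$. We identify $i\R$ with $\R$ when we speak of signs, and for $C>0$ we put $L(C)=\{\zeta\in L:|\zeta|\leq C\}$.

\section{Real Representations for Montesinos Knots}\label{reps}

The Farey graph has vertex set $\Q\cup\{\infty\}$, with $p/q$ adjacent to $p'/q'$ when $|pq'-p'q|=1$. Reducing numerators and denominators modulo $2$ divides the vertices into three \textit{classes}, those of $0$, $1$ and $\infty$. Each triangle has one vertex in each class.

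\begin{definition}
A \textit{Markoff map} is a function $\phi:\Q\cup\{\infty\}\to\C$ such that, whenever $uvw$ and $uvw'$ are the two triangles on an edge $uv$,
\begin{align}
\phi(u)^2+\phi(v)^2+\phi(w)^2-\phi(u)\phi(v)\phi(w)&=\mu,\label{vertex}\\
\phi(w)+\phi(w')&=\phi(u)\phi(v).\label{edge}
\end{align}
A \textit{real} Markoff map is a Markoff map together with a choice of class, such that $\phi$ takes values in $\R$ on that class and in $i\R$ on the other two. Its \textit{line at} $v$ is $\R$ if $v$ is in the chosen class, and $i\R$ otherwise.
\end{definition}

Equation \eqref{edge} exchanges the two roots of the quadratic \eqref{vertex}, and the dual of the Farey triangulation is a tree. So any solution of \eqref{vertex} on one triangle extends uniquely to a Markoff map. Since $w$ and $w'$ lie in the same class, reality can also be checked on one triangle. Taking the product of the two roots gives
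\begin{equation}\label{product}
\phi(w)\phi(w')=\phi(u)^2+\phi(v)^2-\mu.
\end{equation}

Orient the four ends of a tangle from left to right. Let $g,h$ be the Wirtinger meridians of the upper and lower left ends, and $g',h'$ those of the upper and lower right ends. The boundary four-holed sphere has group
\[\Pi=\langle g,h,g',h'\mid gh=g'h'\rangle.\]
Its essential simple closed curves $c_v$ are indexed by the vertices of the Farey graph, with
\[c_\infty=gh,\qquad c_0=g^{-1}g',\qquad c_1=g^{-1}h'.\]
The complement of $T(r)$ has group $\Pi/\langle\!\langle c_r\rangle\!\rangle$. If a representation $\rho$ of $\Pi$ gives all four meridians trace $x$, then for $u,v,w,w'$ as above the trace identity of the four-holed sphere \cite{Go09} reads
\begin{equation}\label{fricke}
\tr\rho(c_w)+\tr\rho(c_{w'})=2x^2-\tr\rho(c_u)\tr\rho(c_v).
\end{equation}

To a Markoff map $\phi$ with $\phi(\infty)=t$ we attach an element of a quadratic algebra:
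\[z(\phi)=\phi(1)-\phi(0)E\ \in\ \mathcal{A}_t=\C[E]/(E^2-tE+1).\]
By \eqref{vertex} its norm is $\nu=\mu-t^2$. By \eqref{edge}, for every integer $m$,
\begin{equation}\label{shift}
z(\phi)=E^m\bigl(\phi(m+1)-\phi(m)E\bigr).
\end{equation}

Now fix a line $L$ and $t\in L$ with $\nu\neq 0$. Write $x=s+s^{-1}$ with $s>1$, and let $\omega\in\{1,i\}$ span $L$. We realize $\mathcal{A}_t$ by matrices, putting
\[G=\begin{bmatrix}s&0\\0&s^{-1}\end{bmatrix},\qquad
E=\begin{bmatrix}\dfrac{ts}{s-s^{-1}}&\omega\\ *&\dfrac{-ts^{-1}}{s-s^{-1}}\end{bmatrix},\qquad H=E^{-1}GE,\]
where $*$ is determined by $\det E=1$. The entries of $E$ lie in $L$, so $H$ is real. We have $\tr E=t$ and $\tr(G^{-1}E)=0$. Hence $E^{-1}G=-G^{-1}E$, and so $GH=-E^2$.

Let $\phi$ be a real Markoff map with $\phi(\infty)=t$ and with line $L$ at $\infty$. Let $Z$ be the matrix of $z(\phi)$. If $L=\R$ then $\phi(0)$ and $\phi(1)$ lie in $i\R$, and if $L=i\R$ then one lies in $\R$ and the other in $i\R$. In either case $Z$ or $iZ$ is real. As $Z$ is invertible and commutes with $GH$, the assignment
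\begin{equation}\label{model}
(g,h,g',h')\mapsto (G,\ H,\ ZGZ^{-1},\ ZHZ^{-1})
\end{equation}
defines a representation $\rho_\phi:\Pi\to SL(2,\R)$.

\begin{lemma}\label{traces} The representation $\rho_\phi$ has the following properties.
\begin{enumerate}
\item $\tr\rho_\phi(c_v)=2-\phi(v)^2$ for every vertex $v$.
\item If $\phi(r)=0$, then $\rho_\phi(c_r)=I$.
\item If $\phi$ takes a non-zero real value, then $\rho_\phi$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the identity
\[\tr[A,B]=(\tr A)^2+(\tr B)^2+(\tr AB)^2-\tr A\tr B\tr AB-2\]
in $SL(2,\C)$, and the fact that $A$ and $B$ have a common eigenvector exactly when $\tr[A,B]=2$.

(1) The identity gives $\det(EG-GE)=2-\tr[G^{-1},E]=\nu$. So if $U=aI-bE$ has determinant $\nu$, then
\[2-\tr(G^{-1}UGU^{-1})=\det(UG-GU)/\nu=b^2.\]
Taking $U=Z$ and $U=ZE^{-1}=\phi(2)I-\phi(1)E$ proves the formula for $v=0$ and $v=1$. It holds for $v=\infty$ because $GH=-E^2$. By \eqref{edge} and \eqref{product},
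\[\bigl(2-\phi(w)^2\bigr)+\bigl(2-\phi(w')^2\bigr)=2x^2-\bigl(2-\phi(u)^2\bigr)\bigl(2-\phi(v)^2\bigr).\]
This is the recurrence \eqref{fricke}, so the formula holds at every vertex.

(2) There are meridians $a,b,c,d$ generating $\Pi$ with $abcd=1$ and $c_r=ab$. Let $A,B,C,D$ be their images. By (1) we have $\tr AB=\tr CD=2$, so $\tr[A,B]=\tr[C,D]=2$. Suppose $AB\neq I$. Then $AB=(CD)^{-1}$ has a unique eigenline, which must be invariant under all four matrices. Thus $\rho_\phi$ is reducible. Since $\tr[G,H]=2-t^2\nu$, this forces $t=0$.

In that case $H=G^{-1}$, and conjugation by the antidiagonal matrix $E$ inverts both $G$ and $ZGZ^{-1}$. So $E$ normalizes the image. The invariant line is a coordinate axis, and $E$ exchanges the two axes, so the image is diagonal. This contradicts the fact that $AB$ is a non-trivial unipotent matrix.

(3) Each $c_v$ is a product of two meridians, so in a reducible representation its trace is $2$ or $x^2-2$. By (1) this means $\phi(v)^2\in\{0,\mu\}$, and $\mu<0$.
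\end{proof}

The following theorem takes the place of the Riley polynomial for Montesinos knots.

\begin{theorem}\label{criterion}
Let $K=M(r_1,\ldots,r_n)$ be a knot. Let $\phi_1,\ldots,\phi_n$ be real Markoff maps with the same line at $\infty$ and the same value $t$ at $\infty$, where $t^2\neq\mu$. Suppose that
\begin{enumerate}
\item $\phi_i(r_i)=0$ for each $i$;
\item $z(\phi_1)\cdots z(\phi_n)$ is a scalar in $\mathcal{A}_t$;
\item some $\phi_i$ takes a non-zero real value.
\end{enumerate}
Then $x\in\T(K)$.
\end{theorem}

\begin{proof}
Let $Z_i$ be the matrix of $z(\phi_i)$. By Lemma \ref{traces}(2), $\rho_{\phi_i}$ extends over the complement of $T(r_i)$. Conjugate this extension by $Z_1\cdots Z_{i-1}$; it remains real. By \eqref{model}, the matrices at the right ends of each tangle now agree with those at the left ends of the next. By (2) this is also true for the last tangle and the first. So all the Wirtinger relations of $K$ are satisfied. The resulting representation is irreducible by Lemma \ref{traces}(3).
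\end{proof}

\section{Chebyshev Polynomials and the Farey Graph}\label{cheb}

Define $S_j(p)$ for all $j\in\Z$ by $S_{-1}=0$, $S_0=1$ and $S_{j+1}=pS_j-S_{j-1}$. Then $S_{-j}=-S_{j-2}$ and $S_j(-p)=(-1)^jS_j(p)$. For $j\geq 0$ the polynomial $S_j$ is monic of degree $j$.

\begin{lemma}\label{chebfacts} The polynomials $S_j$ have the following properties.
\begin{enumerate}
\item If $a_{j+1}=pa_j-a_{j-1}$ for all $j\in\Z$, then $a_j=S_{j-1}(p)a_1-S_{j-2}(p)a_0$.
\item For $|b|\geq 2$ the roots of $S_{b-1}$ are simple, and are the numbers $2\cos(j\pi/b)$ with $0<j<|b|$. In particular, $0$ is a root if $b$ is even, and there is a positive root if $|b|\geq 3$.
\item If $b$ is even and $\epsilon=(-1)^{b/2-1}$, then as $p\to 0$,
\[S_{b-1}(p)=\epsilon\,bp/2+O(p^3),\qquad S_{b-2}(p)=\epsilon+O(p^2).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (1) satisfy the same recurrence, and they agree for $j=0,1$. The other statements follow from $S_{b-1}(2\cos\theta)=\sin(b\theta)/\sin\theta$ and the parity of $S_j$.
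\end{proof}

List the neighbors of a vertex $v$ consecutively as $w_j$, $j\in\Z$. By \eqref{edge} and Lemma \ref{chebfacts}(1), every Markoff map satisfies
\begin{equation}\label{fan}
\phi(w_j)=S_{j-1}(\phi(v))\,\phi(w_1)-S_{j-2}(\phi(v))\,\phi(w_0).
\end{equation}

Let $(v_0,\ldots,v_k)$ be an edge path in the Farey graph. For $0<j<k$, its \textit{turn} at $v_j$ is the number $b_j\geq 0$ of triangles at $v_j$ between the edges to $v_{j-1}$ and $v_{j+1}$. The turn is even exactly when $v_{j-1}$ and $v_{j+1}$ are in the same class.

\begin{definition}
A path is \textit{even} if all its turns are even and positive. A \textit{marked path} is a path with one distinguished interior vertex, at which the turn is at least $3$, such that all other turns are even and positive.
\end{definition}

Our paths will end with three vertices of the form
\begin{equation}\label{ending}
m+1/\beta,\quad m,\quad \infty\qquad (m,\beta\in\Z,\ |\beta|\geq 2).
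\end{equation}
We say that such a path \textit{exits at} $m$. Its last turn is $|\beta|$.

\begin{lemma}\label{paths}
Let $r\in\Q\setminus\Z$ and $m\in\{\lfloor r\rfloor,\lceil r\rceil\}$. There is a path $\gamma(r,m)$ from $r$ to $\infty$ which ends as in \eqref{ending}, with $\beta$ of the same sign as $r-m$, such that:
\begin{enumerate}
\item if $r$ is in the class of $m$ or of $\infty$, then $\gamma(r,m)$ is even;
\item otherwise $\gamma(r,m)$ is a marked path, marked at its first turn.
\end{enumerate}
Moreover, if the denominator of $r$ is at least $3$, then some marked path from $r$ exits at $\lfloor r\rfloor$ or $\lceil r\rceil$.
\end{lemma}

\begin{proof}
Using the symmetries $v\mapsto\pm v+j$, assume $0<r<1$ and $m=0$. There are paths from $r$ to $\infty$ in which no vertex after the first is in the class of $1$. Indeed, a visit to such a vertex can be replaced by a detour through its consecutive neighbors. Let $\gamma(r,0)$ be a shortest path with this property.

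Farey edges do not cross, so the path stays in $(0,1)$ until it reaches $0$, and then goes to $\infty$. The vertex before $0$ is therefore $1/\beta$ with $\beta\geq 2$. All turns are positive by minimality. If $v_{j-1}$ is not in the class of $1$, then $v_{j-1}$ and $v_{j+1}$ both avoid that class and the class of $v_j$, so $b_j$ is even. This proves (1). In case (2) it shows that all turns but the first are even, while the first is odd. If the first turn were $1$ we could omit $v_1$, so it is at least $3$.

For the last statement, an $r$ with odd denominator falls under (2) for exactly one choice of $m$. If the denominator is even and at least $4$, we may assume $0<r<1/2$. Consider the even path $\gamma(r,0)$. If $\beta\geq 4$, mark its last turn. If $\beta=2$, it ends with $u,1/2,0,\infty$, where $0<u<1/2$. So $u=j/(2j+1)$, where $j\geq 2$ is the turn at $1/2$. Replace this ending by $u,1/2,1,\infty$. The last two turns become $j+1$ and $2$, and we mark the vertex $1/2$.
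\end{proof}

\section{Rational Tangles and Two-bridge Knots}\label{tangles}

Let $(v_0,\ldots,v_k)$ be an even or marked path. For $0\leq j<k$ put $a_j=2\cos(\pi/b_j)\geq 1$ if $v_j$ is marked, and $a_j=0$ otherwise. We say that the path \textit{admits} the line $L$ if there are lines $L_0,\ldots,L_k=L$, alternating between $\R$ and $i\R$, with $a_j\in L_j$ for all $j<k$. An even path admits both lines, and a marked path admits exactly one.

The next proposition is the iterated form of Turner's argument.

\begin{proposition}\label{sweep}
Let $(v_0,\ldots,v_k)$, $k\geq 1$, be an even or marked path admitting $L$, and fix $C>0$. For all large $x$ there is a continuous family $\phi_s$, $s\in[0,1]$, of real Markoff maps with line $L_j$ at each $v_j$, such that:
\begin{enumerate}
\item $\phi_s(v_0)=0$, and $\phi_s(v_j)=a_j+O(1/x)$ for $0<j<k$, uniformly in $s$;
\item $\phi_s(v_k)$ stays in the segment $L(C)$, and runs from one endpoint to the other.
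\end{enumerate}
In particular, if the path is marked, then each $\phi_s$ takes a non-zero real value.
\end{proposition}

\begin{proof}
We induct on $k$. For $k=1$, choose a triangle $v_0v_1w$ and give its vertices the values
\[0,\qquad \zeta,\qquad i\sqrt{\zeta^2-\mu}\qquad(\zeta\in L(C)).\]
These satisfy \eqref{vertex}, and $\zeta^2-\mu>0$ for large $x$.

Let $k\geq 2$. Apply the inductive hypothesis to $(v_0,\ldots,v_{k-1})$, with the line $L_{k-1}$ and the constant $3$. Write $b=b_{k-1}$, $a=a_{k-1}$ and $p=\phi_s(v_{k-1})$. By Lemma \ref{chebfacts}(2), $a$ is a simple root of $S_{b-1}$.

The maps $\phi_s$ have the correct line at $v_k$. This is clear if $L_{k-1}=\R$. If $L_{k-1}=i\R$, then $v_{k-1}$ is unmarked, so $b$ is even and $v_k$ is in the class of $v_{k-2}$. In the second case $S_{b-1}$ is an odd polynomial. So in both cases $iS_{b-1}$ maps $L_{k-1}$ into $L_k$ and changes sign at $a$.

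List the neighbors of $v_{k-1}$ so that $w_0=v_{k-2}$ and $w_b=v_k$. Since $p$ and $\phi_s(w_0)$ are bounded, \eqref{vertex} gives $\phi_s(w_1)=\pm ix+O(1)$. By continuity the sign does not depend on $s$. Now \eqref{fan} gives
\begin{equation}\label{expand}
\phi_s(v_k)=\pm ixS_{b-1}(p)+O(1).
\end{equation}
Fix a small segment $J\subset L_{k-1}(3)$ centered at $a$ and containing no other root of $S_{b-1}$. Restrict $s$ to an interval on which $p$ stays in $J$ and runs from one endpoint to the other. By \eqref{expand}, for large $x$ the values of $\phi_s(v_k)$ at the ends of this interval have opposite signs and modulus greater than $C$. By the intermediate value theorem, (2) holds on a subinterval. On that subinterval \eqref{expand} gives $S_{b-1}(p)=O(1/x)$, so $p=a+O(1/x)$.
\end{proof}

\begin{corollary}\label{twobridge}
If $K$ is a non-trivial two-bridge knot, then $\T(K)$ contains a ray.
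\end{corollary}

\begin{proof}
The group of $K$ is $\Pi/\langle\!\langle c_r,c_\infty\rangle\!\rangle$ for some $r$ with odd denominator at least $3$. Lemma \ref{paths} gives a marked path from $r$ to $\infty$. For large $x$, Proposition \ref{sweep} then gives a real Markoff map which vanishes at $r$ and $\infty$ and takes a non-zero real value. Apply Lemma \ref{traces}.
\end{proof}

To join several tangles we need a formula for $z(\phi_s)$.

\begin{lemma}\label{formula}
In Proposition \ref{sweep}, suppose that the path ends as in \eqref{ending}. Let $\phi=\phi_s$ and $t=\phi(\infty)$. Then $z(\phi)$ is a non-zero scalar multiple of $E^m(1-\xi E)$, where $\xi\in L$ is continuous in $s$ and $\xi=O(1/x)$. If $m$ is not a marked vertex, then for large $x$,
\[\left|x^2\xi+\frac{2t}{\beta}\right|\leq 3.\]
\end{lemma}

\begin{proof}
Put $P=\phi(m)$ and $Q=\phi(m+1)$. Then $P\in iL$ is bounded and $Q\in i\R$. By \eqref{vertex}, $Q=\pm ix+O(1)$. The first statement follows from \eqref{shift} with $\xi=P/Q$.

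If $m$ is unmarked, then $\beta$ is even and $P=O(1/x)$. Apply \eqref{fan} to the neighbors $w_j=m+1/j$ of $m$. With Lemma \ref{chebfacts}(3) it gives
\[\phi(m+1/\beta)=S_{\beta-1}(P)Q-S_{\beta-2}(P)t=\pm\left(\frac{\beta}{2}PQ-t\right)+o(1).\]
By Proposition \ref{sweep}(1), the left side has modulus less than $2$ for large $x$. Thus $|PQ-2t/\beta|\leq 2+o(1)$. Finally $x^2\xi=x^2PQ/Q^2=-PQ+o(1)$.
\end{proof}

Note that the bound $3$ does not depend on $C$, although the threshold for $x$ does.

\section{Real Roots and Montesinos Knots}\label{roots}

In this section $K=M(r_1,\ldots,r_n)$ is a knot. We give three constructions, and then show that one of them always applies.

\subsection{Roots of the closing equation}

\begin{proposition}\label{closing}
For each $i$, let $\gamma_i$ be an even or marked path from $r_i$ which ends with $m_i+1/\beta_i,\,m_i,\,\infty$. Suppose that all the $\gamma_i$ admit the line $L$, and put $N=\sum m_i$. Then $\T(K)$ contains a ray in each of the following cases:
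\begin{enumerate}
\item $|N|\geq 3$ and $L=\R$;
\item $N$ is even and non-zero, and some $\gamma_i$ is marked;
\item $N=0$, some $\gamma_i$ is marked, no $\gamma_i$ is marked at $m_i$, and $\sum 1/\beta_i\neq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F(t,\xi_1,\ldots,\xi_n)$ be the coefficient of $E$ when
\[E^N(1-\xi_1E)\cdots(1-\xi_nE)\in\mathcal{A}_t\]
is written in the basis $1,E$. This is a polynomial with integer coefficients, and $F(t,0)=S_{N-1}(t)$ by Lemma \ref{chebfacts}(1). The substitution $E\mapsto -E$ shows that $F(-t,-\xi)=(-1)^{N-1}F(t,\xi)$. So in all three cases $F$ maps $L^{n+1}$ into $L$.

In cases (1) and (2) let $C=3$. In case (3) choose $C$ with $C\,|\sum 2/\beta_i|>3n+1$. Apply Proposition \ref{sweep} to each $\gamma_i$, with parameter $s_i$. Let $t_i(s_i)$ be the value at $\infty$, and let $\xi_i(s_i)$ be as in Lemma \ref{formula}. We will solve the $n+1$ equations
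\begin{equation}\label{system}
t_i(s_i)-t=0\quad(1\leq i\leq n),\qquad F\bigl(t,\xi_1(s_1),\ldots,\xi_n(s_n)\bigr)=0
\end{equation}
on a box $[0,1]^n\times J$, where $J\subset L(C)$ is a segment.

We use the Poincar\'e--Miranda theorem: $d$ continuous real functions on a $d$-dimensional box have a common zero if, for each $j$, the $j$th function is non-positive on one face perpendicular to the $j$th axis and non-negative on the opposite face. The functions $t_i(s_i)-t$ satisfy this condition by Proposition \ref{sweep}(2).

In case (1), let $J$ be a small segment of positive numbers centered at $2\cos(\pi/N)$. In case (2), let $J$ be a small segment of $L$ centered at $0$. Then $S_{N-1}$ has opposite signs at the ends of $J$. Since $F=S_{N-1}(t)+O(1/x)$ uniformly on the box, \eqref{system} has a solution for large $x$.

In case (3), let $J=L(C)$. Lemma \ref{formula} gives $\xi_i=O(x^{-2})$, so $F=-\sum\xi_i+O(x^{-4})$. Replace $F$ by
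\[\widetilde F=x^2F+\sum_i\frac{2}{\beta_i}\bigl(t-t_i(s_i)\bigr),\]
which does not change the solutions of \eqref{system}. For large $x$, Lemma \ref{formula} gives
\[\Bigl|\widetilde F-t\sum_i\frac{2}{\beta_i}\Bigr|\leq 3n+1\]
on the whole box. By the choice of $C$, the function $\widetilde F$ has opposite signs on the two faces at the ends of $J$. So again there is a solution.

At a solution, conditions (1) and (2) of Theorem \ref{criterion} hold, and $t^2\neq\mu$ because $t$ is bounded. Condition (3) holds because $t>0$ in the first case, and because some path is marked in the other two.
\end{proof}

\subsection{Polygons}\label{polygons}

The second construction sends $c_\infty$ to the identity in every tangle. Give the space of traceless real $2\times 2$ matrices the form $\langle U,V\rangle=\frac12\tr(UV)$, which has signature $(2,1)$. Call $U$ a \textit{unit vector} if $\langle U,U\rangle=1$. For a unit vector $U$, the matrix
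\[G_U=\tfrac12\bigl(xI+\sqrt{-\mu}\,U\bigr)\]
lies in $SL(2,\R)$, has trace $x$, and has inverse $G_{-U}$. We say that a pair $(U,V)$ of unit vectors \textit{extends over} a tangle if
\[(g,h,g',h')\mapsto(G_U,\ G_U^{-1},\ G_V,\ G_V^{-1})\]
extends to an $SL(2,\R)$ representation of the tangle complement. For $d=\langle U,V\rangle$ we compute
\begin{equation}\label{pairtraces}
\tr(G_U^{-1}G_V)=2-\frac{\mu}{2}(1-d),\qquad \tr[G_U,G_V]=2+\frac{\mu^2}{4}(d^2-1).
\end{equation}
So $G_U$ and $G_V$ generate an irreducible group exactly when $d\neq\pm1$.

Suppose that $U_1,\ldots,U_n,U_{n+1}=U_1$ are unit vectors, that $(U_i,U_{i+1})$ extends over the $i$th tangle for each $i$, and that some $\langle U_i,U_{i+1}\rangle\neq\pm1$. Then the extensions fit together, and $x\in\T(K)$.

\begin{lemma}\label{sides}
Suppose that a marked path from $r$ exits at $m$ and admits $L$. For large $x$ there is a real number $d=(-1)^m+O(x^{-2})$ such that every pair of unit vectors with product $d$ extends over $T(r)$. We have $|d|<1$ if $L=\R$, and $|d|>1$ if $L=i\R$.
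\end{lemma}

\begin{proof}
In Proposition \ref{sweep} choose a member $\phi$ of the family with $\phi(\infty)=0$. Then $\phi(j+2)=-\phi(j)$ for integers $j$, and $\phi(0)^2+\phi(1)^2=\mu$. Put
\[d=1-\frac{2\phi(0)^2}{\mu}=(-1)^m\left(1-\frac{2\phi(m)^2}{\mu}\right).\]
Since $\phi(m)\in iL$ is bounded, this gives the estimate for $d$ and the weak forms of the inequalities.

The image of $\rho_\phi$ is generated by $G$ and $ZGZ^{-1}$, and is irreducible by Lemma \ref{traces}(3). Suppose $\langle U,V\rangle=d$. By \eqref{pairtraces} and Lemma \ref{traces}(1), the pairs $(G_U,G_V)$ and $(G,ZGZ^{-1})$ have the same character, so they are conjugate over $\C$. Hence $(U,V)$ extends over $T(r)$ by Lemma \ref{traces}(2). Irreducibility also gives $d\neq\pm1$.
\end{proof}

\begin{lemma}\label{abelian}
For any two-string tangle there is a sign $\epsilon$ such that $(U,\epsilon U)$ extends over it for every unit vector $U$. For a rational tangle with even denominator, both signs occur.
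\end{lemma}

\begin{proof}
Orient the strings so that exactly one of the left ends points into the tangle. The same is then true on the right. Send every oriented meridian to $G_U$. In a rational tangle with even denominator one string joins the two right ends, and reversing it changes $\epsilon$.
\end{proof}

Three unit vectors with pairwise products $a,b,c$ have Gram determinant
\[\Delta(a,b,c)=1-a^2-b^2-c^2+2abc=(1-a^2)(1-b^2)-(c-ab)^2.\]

\begin{lemma}\label{triangle}
Let $U,V$ be unit vectors with $\langle U,V\rangle=a\neq\pm1$. If $\Delta(a,b,c)\leq 0$, then there is a unit vector $W$ with $\langle V,W\rangle=b$ and $\langle W,U\rangle=c$.
\end{lemma}

\begin{proof}
The plane spanned by $U$ and $V$ is non-degenerate. So it contains a vector $W_0$ with the required products, and $1-\langle W_0,W_0\rangle=\Delta(a,b,c)/(1-a^2)$. Let $Y$ span the orthogonal complement of the plane. The form has negative determinant, so $(1-a^2)\langle Y,Y\rangle<0$. Hence $W_0+\lambda Y$ is a unit vector for some real $\lambda$.
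\end{proof}

Every real number is the product of two unit vectors. So if $d_1\neq\pm1$ and $\Delta(d_1,d_2,d_3)\leq 0$, there is a triangle of unit vectors with products $d_1,d_2,d_3$.

\subsection{A family of pretzel knots}

One family is not covered by these two constructions. For it we let $t$ grow with $x$. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants.

\begin{proposition}\label{pretzel}
Let $K=M(1/p,1/q,-1/2)$, where $3\leq p\leq q$ are odd. Then $\T(K)$ contains a ray.
\end{proposition}

\begin{proof}
Let $b\geq 3$ be odd, and let $y>\mu$ be real and non-zero. Give the triangle with vertices $1/b$, $0$, $1/(b-1)$ the values $0$, $\sqrt y$, $R$, where $R=\pm i\sqrt{y-\mu}$. This defines a real Markoff map $\phi$ which vanishes at $1/b$ and has line $i\R$ at $\infty$. By \eqref{fan},
\[\phi(0)=\sqrt y,\qquad \phi(1)=RS_{b-2}(\sqrt y),\qquad \phi(\infty)=RS_{b-1}(\sqrt y).\]
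If $y<0$ or $y\geq 4$, choose the sign of $R$ so that $\phi(\infty)=i\tau$ with $\tau>0$. Then
\begin{equation}\label{tau}
\tau^2=(y-\mu)S_{b-1}(\sqrt y)^2.
\end{equation}

Let $\phi_2$ be this map for $b=q$ and $y=y_2$, where $y_2$ ranges over the interval
\[J=\begin{cases}[x^{1/(q-1)},\,x^2]&\text{if } 1/p+1/q>1/2,\\ [\mu+x^{6-2q},\,\mu/2]&\text{if } 1/p+1/q<1/2.\end{cases}\]
Equality cannot occur, as $p$ and $q$ are odd. On $J$ we have $|y_2|\leq x^2$ and $|y_2|\to\infty$, and $\tau$ is at least a constant multiple of $x^{3/2}$. For $b=p$, the right side of \eqref{tau} increases from $p^2x^2$ to $\infty$ on $[4,\infty)$. So there is a unique $y_1\geq 4$ giving the same $\tau$. It depends continuously on $y_2$, and $y_1\to\infty$ uniformly on $J$. Let $\phi_1$ be the corresponding map.

Write $t=i\tau$, $\nu=\mu+\tau^2>0$, $P_j=\phi_j(0)$ and $Q_j=\phi_j(1)$. Then $z(\phi_1)z(\phi_2)=\sqrt\nu\,(Q-PE)$, where
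\[\sqrt\nu\,P=P_1Q_2+P_2Q_1-tP_1P_2,\qquad \sqrt\nu\,Q=Q_1Q_2-P_1P_2.\]
One of $P,Q$ lies in $\R$ and the other in $i\R$. Taking norms gives $P^2+Q^2-tPQ=\nu$. So there is a real Markoff map $\phi_3$, with line $i\R$ at $\infty$, which takes the values $t,P,Q$ at $\infty,0,-1$. We have $z(\phi_3)=tP-Q-PE=-(Q-PE^{-1})$, and hence
\[z(\phi_1)z(\phi_2)z(\phi_3)=-\nu^{3/2}.\]
Also $\phi_1(0)$ is real and non-zero. By Theorem \ref{criterion}, it remains to arrange that $\phi_3(-1/2)=0$. By \eqref{product}, this means finding a root in $J$ of the continuous real function
\[D=P^2+Q^2-\mu.\]

Put $\eta=y_1y_2$. Uniformly on $J$ we have $\nu\sim\tau^2$ and $Q_j\sim t/P_j$. By \eqref{tau}, $\tau^2\asymp(y_1+x^2)y_1^{p-1}\geq x^2y_1^2$, so $\eta=o(\tau^2)$. It follows that $P^2\sim-\eta$ and $Q^2\sim\tau^2/\eta$. Thus
\begin{equation}\label{Dasymp}
D=-(1+o(1))\,\eta+(1+o(1))\,\frac{\tau^2}{\eta}+x^2-4.
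\end{equation}
In both cases, at the right end of $J$ we have
\[\tau\asymp x^q,\qquad y_1\asymp x^{2q/p},\qquad |\eta|\asymp x^{2q(1/p+1/q)}.\]

Suppose $1/p+1/q>1/2$, so that $\eta>0$. At the right end $\eta/\tau\to\infty$ and $x^2=o(\tau)$, so $D<0$. At the left end $\tau^2\asymp x^3$ and $y_1\asymp x^{1/(p-1)}$. There $\eta=O(x)$, so $D>0$.

Suppose $1/p+1/q<1/2$, so that $\eta<0$. At the right end $|\eta|/\tau\to 0$ and $x^2=o(\tau)$. So the middle term of \eqref{Dasymp} dominates, and $D<0$. At the left end $\tau\asymp x^2$ and $|\eta|\asymp x^2y_1$. So the first term dominates, and $D>0$.

In each case the intermediate value theorem gives the root.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Corollary \ref{twobridge} we may assume that $n\geq 3$. Recall that at most one $r_i$ has even denominator.

\medskip
\noindent\textit{Case 1: $n\geq 4$.}
If at least four denominators exceed $2$, apply Theorem \ref{general}, whose proof in Section \ref{more} uses only Section \ref{polygons}. Otherwise $n=4$, and we may assume that $r_4$ has denominator $2$. Lemmas \ref{paths} and \ref{sides} give numbers $d_1,d_2,d_3$ for the first three tangles, each tending to $\pm1$. Choose $\epsilon=\pm1$ so that $\epsilon d_1d_2d_3\to-1$. Then $\Delta(d_1,d_2,\epsilon d_3)\to-4$. For large $x$, Lemma \ref{triangle} gives unit vectors with
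\[\langle U_1,U_2\rangle=d_1,\qquad\langle U_2,U_3\rangle=d_2,\qquad\langle U_3,U_1\rangle=\epsilon d_3.\]
Put $U_4=\epsilon U_1$. The pair $(U_4,U_1)$ extends over $T(r_4)$ by Lemma \ref{abelian}, so $x\in\T(K)$.

\medskip
\noindent\textit{Case 2: $n=3$, and all denominators are at least $3$.}
Let $e=\sum\lfloor r_i\rfloor$. Passing to the mirror image replaces $e$ by $-3-e$, so we may assume $e\geq-1$. By Lemma \ref{paths}, choose a marked path $\gamma_i$ from $r_i$ which exits at some $m_i\in\{\lfloor r_i\rfloor,\lceil r_i\rceil\}$. When $r_i$ has odd denominator we take the path from part (2) of that lemma. Let $N=\sum m_i$, and let $d_i$ be given by Lemma \ref{sides}.

If $N$ is odd, then $\Delta(d_1,d_2,d_3)\to-4$. If two of the paths admit different lines, then $|d_i|<1<|d_j|$ for some $i,j$, and the second formula for $\Delta$ shows that $\Delta(d_1,d_2,d_3)<0$. In both situations Lemma \ref{triangle} gives $x\in\T(K)$ for large $x$. If the three lines agree and $N$ is even and non-zero, Proposition \ref{closing}(2) applies.

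This leaves $N=0$. Then $e\in\{-1,0\}$, and $m_i=\lceil r_i\rceil$ for exactly $-e$ indices $i$. For each of the other indices, $r_i$ is in the class of $\infty$ or of $\lceil r_i\rceil$, and we replace $\gamma_i$ by the even path $\gamma(r_i,\lceil r_i\rceil)$. If $e=0$, we now have three even paths with $N=3$, and Proposition \ref{closing}(1) applies. If $e=-1$, we have two even paths and one marked path with $N=2$, and Proposition \ref{closing}(2) applies.

\medskip
\noindent\textit{Case 3: $n=3$, and $r_3$ has denominator $2$.}
For $i=1,2$, let $m_i$ be the element of $\{\lfloor r_i\rfloor,\lceil r_i\rceil\}$ in the class of $r_i$. Choose $m_3=r_3\pm1/2$ so that $N=\sum m_i$ is odd. The three paths $\gamma_i=\gamma(r_i,m_i)$ are even, and $\beta_3=\pm2$. If $|N|\geq 3$, Proposition \ref{closing}(1) applies. Otherwise, after passing to the mirror image if necessary, $N=1$.

Suppose that $m_i=\lfloor r_i\rfloor$ for $i=1$ or $i=2$. Replacing that one path by the marked path $\gamma(r_i,m_i+1)$ makes $N=2$, and Proposition \ref{closing}(2) applies. So we may assume that $m_i=\lceil r_i\rceil$ for $i=1,2$. Normalize so that $0<r_1,r_2<1$. Then
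\[m_1=m_2=1,\qquad m_3=-1,\qquad r_3\in\{-1/2,-3/2\},\]
and the paths $\gamma(r_1,0)$ and $\gamma(r_2,0)$ are marked at their first turns.

Suppose that one of these two paths, say $\gamma(r_1,0)$, has more than two edges. Then it is not marked at $0$. Using it in place of $\gamma_1$ gives $N=0$, $\beta_1\geq 2$ and $\beta_2\leq-2$. So
\[\left|\frac1{\beta_1}+\frac1{\beta_2}\right|<\frac12=\left|\frac1{\beta_3}\right|,\]
and Proposition \ref{closing}(3) applies.

Finally, suppose that both paths have two edges. Then $r_1=1/p$ and $r_2=1/q$ with $p,q\geq 3$ odd, and both paths admit $i\R$. If $r_3=-3/2$, use them together with the even path $\gamma(r_3,-2)$. This gives $N=-2$, and Proposition \ref{closing}(2) applies. If $r_3=-1/2$, then $K$ is one of the knots of Proposition \ref{pretzel}. \qed

\section{Another family of knots}\label{more}

A polygon with at least four sides can be closed up with no condition on the sides. This is what allows the remaining tangles in Theorem \ref{general} to be arbitrary.

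\begin{lemma}\label{longpolygon}
Let $k\geq 4$, and let $d_1,\ldots,d_k$ be real numbers with $d_1\neq\pm1$. There are unit vectors $V_1,\ldots,V_k,V_{k+1}=V_1$ with $\langle V_j,V_{j+1}\rangle=d_j$ for all $j$.
\end{lemma}

\begin{proof}
We first prescribe the diagonals $f_j=\langle V_1,V_j\rangle$. Put $f_2=d_1$ and $f_k=d_k$. The function $\Delta$ tends to $-\infty$ when one variable tends to infinity and the other two are fixed. So we can choose $f_3,\ldots,f_{k-1}>1$ successively, each large enough that
\[\Delta(f_j,d_j,f_{j+1})\leq 0\qquad(2\leq j\leq k-1).\]
Here $f_{k-1}$ is chosen to satisfy the last two inequalities at once. Choose unit vectors $V_1,V_2$ with product $d_1$. For $j=2,\ldots,k-1$, apply Lemma \ref{triangle} to $V_1$ and $V_j$ to obtain $V_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $T(r_1),\ldots,T(r_k)$, $k\geq 4$, be the rational summands with denominator at least $3$, in cyclic order. For large $x$, Lemmas \ref{paths} and \ref{sides} give numbers $d_j\neq\pm1$ for these tangles. Let $T_j'$ be the sum of the tangles between $T(r_j)$ and $T(r_{j+1})$, with indices modulo $k$; an empty sum is $T(0)$. Let $\epsilon_j$ be a sign given by Lemma \ref{abelian} for $T_j'$.

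By Lemma \ref{longpolygon} there is a closed polygon of unit vectors with $\langle V_j,V_{j+1}\rangle=\epsilon_jd_j$. Then $(V_j,\epsilon_jV_{j+1})$ extends over $T(r_j)$, and $(\epsilon_jV_{j+1},V_{j+1})$ extends over $T_j'$. These extensions fit together to give a representation $\pi_1(X_K)\to SL(2,\R)$ with meridional trace $x$. It is irreducible by \eqref{pairtraces}, since $d_1\neq\pm1$.
\end{proof}

\end{document}
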